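\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{conj}{Conjecture}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Zeros of the Alexander polynomial]{On the size of the zeros of the
Alexander polynomial of an alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a zero of the Alexander polynomial of a non-split alternating
link, $d$ the degree of this polynomial and $\sigma$ the signature. We prove
\[
-1-6(d-|\sigma|)\le \Re\alpha<2+\tfrac14(d^2-\sigma^2),\qquad
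|\Im\alpha|\le 18d .
\]
All three bounds have the right order of growth, already for fibered knots.
We also find the exact maximum of $\Re\alpha$ for links of each degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of the zeros of Alexander polynomials of alternating knots has been
guided by the following statement.

\begin{conj}[J. Hoste, 2002]
Every zero $\alpha$ of the Alexander polynomial of an alternating knot has
$\Re\alpha>-1$.
\end{conj}

The following is known.
\medskip

\noindent 1) The conjecture is true for special alternating knots, whose zeros
lie on the unit circle, and for knots of genus at most four (see \cite{S1}).
\medskip

\noindent 2) For two-bridge knots, Lyubich and Murasugi \cite{LM} obtained
$-3<\Re\alpha<6$. This was improved in \cite{KP,S2}, and Ishikawa \cite{I1}
then proved the conjecture for these knots.
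\medskip

\noindent 3) The conjecture is false in general, as Hirasawa, Ishikawa and
Suzuki \cite{HIS} found. Their counterexamples have real part very close to
$-1$, and $\Re\alpha>-2$ for all alternating Montesinos links \cite{I2}.
The problem of a lower bound for all alternating knots is recorded
in \cite{AC}.
\medskip

\noindent 4) Lyubich and Murasugi asked whether $\Re\alpha$ is bounded above,
either absolutely or in terms of the degree \cite[Section 9]{LM}. Hirasawa and
Murasugi \cite{HM} showed that there is no absolute bound. They conjectured a
bound in each degree and found it for knots in degrees $2$ and $4$. A
non-explicit bound for knots of each genus can be extracted from Stoimenow's
theorem that their Alexander polynomials span a polytope \cite[Section 9]{S1}.
\medskip

Here we give explicit bounds in all directions, for all alternating links, and
we show that their orders cannot be improved. As in \cite{LM}, the bounds come
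from a quadratic form of Lyapunov type. The main new ingredient is an estimate
for the skew part of the inverse Laplacian of certain plane digraphs
(Lemma~\ref{planar}). It does not depend on the size of the graph.

All links are oriented and non-split, and a knot is a link with one component.
We normalize $\Delta_K$ to be a polynomial with nonzero constant term. We write
$d$ for its degree and $\sigma$ for the signature of $K$. For an alternating
knot of genus $g$ we have $d=2g$.

\begin{thm1}
If $K$ is an alternating link and $\Delta_K(\alpha)=0$, then
\[
|\alpha|+|\alpha|^{-1}-2\ \le\
\frac{d^2-\sigma^2}{4}\,\cos^2\frac{\arg\alpha}{2}.
\]
Whenever $|\sigma|<d$ and $\sigma\equiv d \pmod 2$, some alternating link with
these invariants has a real zero for which equality holds.
\end{thm1}

This gives an exact answer, for links, to the second question of \cite{LM}.

\begin{cor}
The largest real part of a zero of $\Delta_K$, over all alternating links with
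$\deg\Delta_K=d\ge1$, is the larger root of $x+x^{-1}=2+\lfloor d^2/4\rfloor$.
\end{cor}

Zeros of quadratic size occur only near the positive real axis. The next
theorem is our main result and takes the place of Hoste's conjecture.

\begin{thm2}
If $K$ is an alternating link and $\Delta_K(\alpha)=0$, then
\[
\Re\alpha\ \ge\ -1-6(d-|\sigma|),\qquad |\Im\alpha|\ \le\ 18d .
\]
If $\Re\alpha<-13$, then moreover $|\alpha|\le 4(d-|\sigma|)$.
\end{thm2}

The number $d-|\sigma|$ vanishes for special alternating links. So Hoste's
inequality can fail only in proportion to the distance from that class,
however large the genus is. It does fail by that much.

\begin{thm3}
There are three sequences of fibered alternating knots, with $g\to\infty$,
having zeros $\alpha$ such that, respectively,
\[
\text{(a)}\ \ \Re\alpha\sim \frac{g^2}{4},\qquad
\text{(b)}\ \ \Im\alpha\sim\frac{g}{2\sqrt3},\qquad
\text{(c)}\ \ \Re\alpha\sim-\frac{2g-|\sigma|}{456}\to-\infty .
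\]
\end{thm3}

\begin{thm4}
For each odd $n\ge3$ there is a sequence of fibered alternating knots, with
$g\to\infty$, having zeros
\[
\alpha\sim-(g/4)^{2/n}\,e^{\pi i/n}.
\]
In particular, $n=3$ gives $\Re\alpha\sim-\frac12(g/4)^{2/3}$.
\end{thm4}

The lower bound in Theorem 2 is optimal, up to the constant, as a function of
$d-|\sigma|$. We have not determined the optimal lower bound as a function of
the genus alone. By Theorems 2 and 4 its order lies between $g^{2/3}$ and $g$.

\begin{example}
The figure-eight knot has $d=2$, $\sigma=0$ and $\alpha+\alpha^{-1}=3$. It
gives equality in Theorem 1.
\end{example}

\begin{example}
If $|\sigma|=d$, Theorem 1 puts all zeros on the unit circle. If
$|\sigma|=d-2$, Theorem 2 gives $\Re\alpha\ge-13$ in every genus.
\end{example}

\section{Lyapunov identities}

This section is linear algebra. Let $X=X_+\oplus X_-$ be a finite-dimensional
real vector space with two bilinear forms $Z$ and $B$. Put
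\[
Z^T(g,f)=Z(f,g),\qquad Q=\tfrac12(Z+Z^T),\qquad A=\tfrac12(Z-Z^T).
\]
We assume that
\begin{itemize}
\item $Q$ is positive definite, and $Z$ vanishes on $X_+\times X_-$ and on
$X_-\times X_+$;
\item $B$ is skew, and vanishes on $X_+\times X_+$ and on $X_-\times X_-$.
\end{itemize}
Extend all forms bilinearly to $X\otimes\mathbb C$ and write
$\|f\|^2=Q(\bar f,f)$. Consider the pencil
\[
M(s)=sZ+s^{-1}Z^T+B=yQ+zA+B,\qquad y=s+s^{-1},\quad z=s-s^{-1}.
\]
Throughout, $s=\sqrt r\,e^{i\theta/2}$ and $t=s^2=re^{i\theta}$, with
$|\theta|\le\pi$.

Let $f=f_++f_-\ne0$ satisfy $M(s)(g,f)=0$ for all $g$. Define real numbers
$a_\pm$ by $A(\bar f_\pm,f_\pm)=ia_\pm$, and put $J=B(\bar f_+,f_-)$.

\begin{lem}\label{lyap}
If $r\neq1$, then
\begin{gather}
(r^{1/2}-r^{-1/2})\,\|f\|^2=-2\,\Im J\,\sin(\theta/2),\label{id1}\\
\|f_\pm\|^2+\|f_\mp\|^2\cos\theta=a_\mp\sin\theta .\label{id2}
\end{gather}
\end{lem}

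\begin{proof}
The choices $g=\bar f_+$ and $g=\bar f_-$ give
\begin{equation}\label{two}
y\|f_+\|^2+iza_++J=0,\qquad y\|f_-\|^2+iza_--\bar J=0 .
\end{equation}
With $\lambda=r-r^{-1}$ we have
\[
\Re(y\bar z)=\lambda,\quad \Re(yz)=\lambda\cos\theta,\quad
\Im(z^2)=\lambda\sin\theta,\quad
\Im z=(r^{1/2}+r^{-1/2})\sin\tfrac\theta2 .
\]
Multiply \eqref{two} by $\bar z$ and take real parts:
\[
\lambda\|f_+\|^2=-\Re(\bar zJ),\qquad \lambda\|f_-\|^2=\Re(\bar z\bar J).
\]
The sum of these is \eqref{id1}. By \eqref{two},
$J=\bar y\|f_-\|^2-i\bar za_-$ and $\bar J=-\bar y\|f_+\|^2+i\bar za_+$.
Substituting the first expression in the first equation, and the second in the
second, gives \eqref{id2}.
\end{proof}

To use \eqref{id2} we must bound $a_\pm$. Define $T\colon X\to X$ by
$Z(g,Tu)=B(g,u)$ for all $g$. It exchanges $X_+$ and $X_-$.

\begin{lem}\label{skew}
Suppose that $|A(\overline{Tu},Tu)|\le 6d_\pm\|u\|^2$ for all
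$u\in X_\pm\otimes\mathbb C$, where $d_+,d_-$ are given numbers. If $r\ge13$,
then
\[
r\,|a_\mp|\le 8d_\pm\|f_\pm\|^2+10\|f_\mp\|^2 .
\]
\end{lem}

\begin{proof}
We treat $a_-$. Since $sZ+s^{-1}Z^T=zZ+2s^{-1}Q$, we can write $f_-=p+q$ with
\[
p=-z^{-1}Tf_+,\qquad Z(g,q)=-\frac{2}{t-1}\,Q(g,f_-)\quad\text{for all }g.
\]
Put $\eta=2/|t-1|$. From $\|q\|^2=\Re Z(\bar q,q)$ we get
$\|q\|\le\eta\|f_-\|$, so $\|p\|\le(1+\eta)\|f_-\|$. Since $A=Z-Q$, we also get
$|A(g,q)|\le2\eta\|g\|\|f_-\|$ for all $g$. Now
\[
A(\bar f_-,f_-)=A(\bar p,p)+A(\bar f_-,q)+A(\bar q,p),
\]
and $|z|^2=|t-1|^2/r$. Therefore
\[
|a_-|\le\frac{6r}{|t-1|^2}\,d_+\|f_+\|^2+2\eta(2+\eta)\|f_-\|^2 .
\]
For $r\ge13$ we have $|t-1|\ge12r/13$ and $\eta\le1/6$. Hence
$6r/|t-1|^2\le 8/r$ and $2\eta(2+\eta)\le10/r$.
\end{proof}

\section{Alternating links}

Let $D\subset S^2$ be a reduced alternating diagram of $K$ with $c\geq1$
crossings and $k$ Seifert circles. Give each region an integer \emph{index},
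which increases by $1$ when we cross $D$ from its right to its left.

Draw a crossing $e$ with both strands pointing up, and call the four regions
around it north, south, west and east. If north and south have index $j$, then
the west region $W_e$ has index $j+1$ and the east region $E_e$ has index $j-1$.
By following an arc of the diagram from one crossing to the next, one sees that
a connected diagram alternates exactly when the sign of every crossing is
$(-1)^j$, after a suitable shift of the index.

Let $\Gamma$ be the plane digraph whose vertices are the regions and whose
edges are the crossings. A positive crossing is directed from south to north,
and a negative one from north to south. Write $e^-$ for the tail of $e$ and
$e^+$ for its head. We call the components of $\Gamma$ \emph{blocks}. For
special diagrams these digraphs were studied in \cite{MS}. We need three facts.
\smallskip

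\noindent(1) Smoothing a crossing joins its north and south regions. So there
is one block in each of the $k+1$ components of the complement of the Seifert
circles. A block is \emph{positive} or \emph{negative} according as its index
is even or odd. Each circle separates two blocks of opposite signs, and this
adjacency makes the set of blocks a tree.
\smallskip

\noindent(2) The faces of a block correspond to the circles adjacent to it.
The boundary of a face is a closed directed walk, made of the crossings of the
block on that circle. The circle passes either west of all these crossings or
east of all of them. Thus each edge lies on one \emph{west face} and one
\emph{east face}. In particular a block is Eulerian and strongly connected. It
has no loops, since $D$ is reduced.
\smallskip

\noindent(3) Let $n_v$ be the number of vertices of the block $v$, and let
$d_\pm$ be the sum of $n_v-1$ over the blocks of sign $\pm$. Then
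\begin{equation}\label{dsigma}
d_++d_-=d,\qquad |d_+-d_-|=|\sigma| .
\end{equation}
Indeed, $d_++d_-=(c+2)-(k+1)$, and $d=c-k+1$ by the theorem of Crowell and
Murasugi \cite{C,M1}. By planar duality, $d_\pm$ is the cycle rank of the part
of the Seifert graph formed by the crossings of sign $\pm$. The signature of
an alternating link is, up to sign, the difference of these two ranks
\cite{M2,Tr}.
\smallskip

Let $X$ be the space of real functions on the regions, modulo the functions
that are constant on each block. It splits as $X_+\oplus X_-$ by the signs of
the blocks. Put $\partial g(e)=g(e^-)-g(e^+)$ and
\[
Z(g,f)=\sum_e\partial g(e)\,f(e^-),\qquad
B(g,f)=\sum_e\partial g(e)\,\bigl(f(W_e)-f(E_e)\bigr).
\]
Since $\Gamma$ is Eulerian,
\[
Z^T(g,f)=-\sum_e\partial g(e)f(e^+),\qquad
Q(g,f)=\frac12\sum_e\partial g(e)\,\partial f(e).
\]
Along an oriented Seifert circle $C$, a function $f$ defines two step
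functions: its values $f^l$ on the left and $f^r$ on the right. They never jump
at the same point. Let $\varepsilon_C$ be the sign of the block on the right of
$C$. Collecting the terms of $B$ circle by circle and integrating by parts,
\begin{equation}\label{B}
B(g,f)=-\sum_C\varepsilon_C\oint_C(f^l\,dg^r+f^r\,dg^l)
=\sum_C\varepsilon_C\oint_C(g^l\,df^r-f^l\,dg^r).
\end{equation}
So $B$ is skew. Both forms descend to $X$ and satisfy the assumptions of
Section~2.

\begin{lem}\label{pencil}
Let $\alpha=-t=-s^2\ne0$. Then $\Delta_K(\alpha)=0$ if and only if $M(s)$ is
degenerate.
\end{lem}

\begin{proof}
We use Alexander's definition \cite{Al}, up to a mirror image and
$\alpha\mapsto\alpha^{-1}$, which do not change the zeros. Take an unknown
$\varphi(R)$ for each region. At each crossing, require that
$\varphi(\text{left})-\alpha\varphi(\text{right})$ be the same along the two
halves of the overpass. Then $\Delta_K(\alpha)=0$ exactly when this system has
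a nonzero solution vanishing on two fixed adjacent regions.

Substitute $\varphi=s^{\operatorname{index}}f$. For both signs of the crossing
the equation becomes
\[
\rho_f(e):=s f(e^-)-s^{-1}f(e^+)+f(W_e)-f(E_e)=0 ,
\]
and $M(s)(g,f)=\sum_e\partial g(e)\rho_f(e)$.

Suppose $\rho_f=0$ and $f$ vanishes on two adjacent regions. Then $f$ is a null
vector of $M(s)$. If $f$ is constant on each block, it vanishes on two adjacent
blocks, and the equations propagate this through the tree of blocks. So a
nonzero solution gives a nonzero null vector.

Conversely, let $f$ represent a nonzero null vector. Then $\rho_f$ is a
circulation on each block. So on that block it has the form
$u(\text{west face})-u(\text{east face})$, where $u$ is a function on the faces,
determined up to a constant. Choose a root in the tree of blocks and work
outward. At each block take $u=0$ on the face towards the root, and subtract
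$u(C)$ from $f$ on the block across each other face $C$. This makes $\rho_f=0$
without changing the class of $f$.

Finally, a function $F_j$ of the index alone is a solution when
$F_{j+1}-F_{j-1}+zF_j=0$. Subtracting such a solution, we make $f$ vanish on the
two fixed regions.
\end{proof}

\section{Theorem 1: The bound on the modulus}

In view of \eqref{id1} we need the norm of $B$. Call a set $U$ of vertices of a
block a \emph{side} if $U$ and its complement in the block are nonempty and
induce connected subgraphs.

\begin{lem}\label{sides}
A real function $g$ on a block with $n\ge2$ vertices can be written as
$g=\mathrm{const}+\sum_ic_i\one_{U_i}$, where the $U_i$ are sides and
$\sum_i|c_i|\le\sqrt{n-1}\,\|g\|$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the union of a spanning tree directed towards some vertex and
one directed away from it. It has at most $2(n-1)$ edges, and at least two of
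them cross any nontrivial cut.

Let $U$ be a proper set of vertices and $U'$ a component of $U$. The components
$V$ of the complement of $U'$ are sides, and $\one_{U'}=1-\sum_V\one_V$. As
$U'$ and $V$ vary, the cuts of the sets $V$ partition the cut of $U$. Hence, up
to a constant, $\one_U$ is a signed sum of at most
$\frac12\sum_{e\in\Gamma'}|\partial\one_U(e)|$ indicators of sides.

Apply this to $U=\{g>\lambda\}$ and integrate over $\lambda$. We get
\[
\sum_i|c_i|\le\frac12\sum_{e\in\Gamma'}|\partial g(e)|
\le\frac12\sqrt{2(n-1)}\sqrt{2\|g\|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem 1]
The cut of a side is dual to a simple cycle, so it contains no edge or two
edges of any face. Thus, along an adjacent Seifert circle, the indicator of a
side is constant or is the indicator of an arc. Two blocks share at most one
circle. By \eqref{B}, $|B(\one_U,\one_{U'})|\le1$ for any two sides.

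Let $g\in X_+$ and $h\in X_-$. Apply Lemma~\ref{sides} in each block, and then
the Cauchy--Schwarz inequality over the blocks:
\[
|B(g,h)|\le\sqrt{d_+d_-}\,\|g\|\,\|h\| .
\]
A real matrix has the same norm over $\mathbb C$, so this holds for complex $g$
and $h$ too.

Now let $\Delta_K(\alpha)=0$ and $t=-\alpha$. We may assume $r\neq1$. Take $f$
from Lemma~\ref{pencil}. Then $2|J|\le\sqrt{d_+d_-}\,\|f\|^2$, and \eqref{id1}
gives
\[
r+r^{-1}-2\le d_+d_-\sin^2(\theta/2).
\]
Here $r=|\alpha|$ and $\sin^2(\theta/2)=\cos^2(\frac12\arg\alpha)$. By
\eqref{dsigma}, $d_+d_-=(d^2-\sigma^2)/4$.
\end{proof}

The links giving equality are built in Section 7.

\section{The Planarity Lemma}

Fix a block with at least two vertices. An \emph{arc} is a set $I$ of
consecutive edges on the boundary walk of a face. Define a function $f_I$ on
the block, up to a constant, by
\[
Z(g,f_I)=\sum_{e\in I}\partial g(e)\qquad\text{for all }g .
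\]
The norm $\|f_I\|$ can be arbitrarily large. Nevertheless we have the
following.

\begin{lem}[Planarity Lemma]\label{planar}
For any two arcs $I$ and $I'$, on the same face or on different faces,
$|A(f_I,f_{I'})|\le3$.
\end{lem}

One may read $Z$ as the conductance matrix of a network with a Hall effect. The
lemma is then analogous to the bounds on the Hall effect in two-dimensional
composites \cite{Mi}. Step 1 below is a form of Tutte's trinity \cite{Tu}. The
identity in Step 3 is the $2\times2$ case of the all-minors matrix-tree theorem
\cite{Ch}; see also \cite{F}. We prove everything we use.

\begin{proof}
By the definition of $A$,
\begin{equation}\label{Aff}
2A(f_I,f_{I'})=\sum_{e\in I'}\partial f_I(e)-\sum_{e\in I}\partial f_{I'}(e).
\end{equation}
West and east faces play symmetric roles, so we may assume that $I$ lies on a
west face.
\smallskip

\emph{Step 1: passing to the west faces.} The function
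$e\mapsto f_I(e^-)-\one_I(e)$ is a circulation. So there is a function $u$ on
the faces such that
\[
f_I(e^-)=u(\text{east face of }e)-\psi_I(e),\qquad
\psi_I(e):=u(\text{west face of }e)-\one_I(e).
\]
Let $e'$ be the successor of $e$ along its east face. Then
\begin{equation}\label{tri}
\partial f_I(e)=\psi_I(e')-\psi_I(e).
\end{equation}

Cut the face containing $I$ into two \emph{segments}, $I$ and its complement.
Form a digraph $\Gamma^w$ whose vertices are these segments and the other west
faces. For each $e$ it has an edge from the vertex containing $e$ to the vertex
containing $e'$. We regard $\psi_I$ as a function on its vertices.

The sum of $\partial f_I$ around a face is zero. By \eqref{tri}, $\psi_I$ is
\emph{harmonic} at each uncut face: its value there is the average of its
values at the ends of the outgoing edges. Before cutting, $\Gamma^w$ is
connected and Eulerian, so every vertex has a directed path to a segment. By the
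maximum principle, $\psi_I$ lies between its values on the two segments, which
differ by $1$. Adding a constant to $u$, we arrange that $|\psi_I|\le\frac12$.
\smallskip

\emph{Step 2: $I'$ lies on an east face.} By \eqref{tri} the first sum in
\eqref{Aff} telescopes, so its modulus is at most $1$. Exchanging west and east
gives the same bound for the second sum. This proves the lemma in this case.
\smallskip

\emph{Step 3: $I'$ lies on a west face.} Write $\phi=\psi_I$ and
$\psi=\psi_{I'}$. The function $\psi+\one_{I'}$ is constant on each west face,
so
\[
\sum_{e\in I'}\partial f_I(e)=-\sum_e\psi(e)\,\partial f_I(e).
\]
Using this, its counterpart for $I$, and \eqref{tri}, we obtain
\begin{equation}\label{area}
2A(f_I,f_{I'})=\sum_e\bigl(\phi(e)\psi(e')-\psi(e)\phi(e')\bigr).
\end{equation}
Now form $\Gamma^w$ by cutting at the ends of both arcs. There are at most four
segments, and $\phi,\psi$ are harmonic at all the other vertices.

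A \emph{forest} is a choice of an outgoing edge at each uncut face, creating no
cycle. It consists of trees rooted at the segments. Let $\pi x$ be the root of
the tree containing $x$, and let $\mathbb E$ be the average over all forests.
We claim that for all vertices $x_1,x_2$,
\begin{equation}\label{forest}
\mathbb E\bigl[\phi(\pi x_1)\psi(\pi x_2)-\psi(\pi x_1)\phi(\pi x_2)\bigr]
=\phi(x_1)\psi(x_2)-\psi(x_1)\phi(x_2).
\end{equation}
Call the left side $\Phi(x_1,x_2)$. Both sides are antisymmetric, and they agree
when $x_1,x_2$ are segments. So it suffices to show that $\Phi(\cdot,x_2)$ is
harmonic at each uncut face $x$.

Fix the chosen edges at all uncut faces other than $x$, and let $V$ be the set
of vertices which they lead to $x$, including $x$ itself. The forests extending
this choice correspond to the edges $x\to w$ with $w\notin V$. Their
contribution to
\[
\sum_{x\to w'}\bigl(\Phi(w',x_2)-\Phi(x,x_2)\bigr)
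\]
is a sum over pairs of edges $x\to w$, $x\to w'$. If $w'\in V$, then
$\pi w'=\pi x$ and the term is zero. If $w'\notin V$, the term is a fixed
multiple of
\[
\begin{cases}
\phi(\pi w')\psi(\pi w)-\psi(\pi w')\phi(\pi w), & x_2\in V,\\
\bigl(\phi(\pi w')-\phi(\pi w)\bigr)\psi(\pi x_2)
-\bigl(\psi(\pi w')-\psi(\pi w)\bigr)\phi(\pi x_2), & x_2\notin V.
\end{cases}
\]
Both expressions change sign when $w$ and $w'$ are exchanged. So the sum is
zero, and \eqref{forest} follows.

For segments $i,j$, let $\nu_{ij}$ be the number of edges of $\Gamma^w$ from the
tree of $i$ to the tree of $j$, minus the number in the opposite direction. By
\eqref{area} and \eqref{forest},
\begin{equation}\label{nu}
2A(f_I,f_{I'})
=\mathbb E\sum_{i<j}\nu_{ij}\bigl(\phi(i)\psi(j)-\psi(i)\phi(j)\bigr).
\end{equation}

\emph{Step 4: $|\nu_{ij}|\le2$ for every forest.} Inscribe a polygon in each
east face, with vertices at the midpoints of its edges, and shade it. Inside the
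west faces, join the midpoints that belong to one vertex of $\Gamma^w$ by a
tree, and contract these disjoint trees. This draws $\Gamma^w$ in the sphere.
All east faces are oriented alike, so every edge has a shaded face on, say, its
left and an unshaded face on its right.

Contract each tree of the forest to a point. If no edge joins $i$ and $j$, then
$\nu_{ij}=0$. Otherwise these edges cut the sphere into lunes. As we go around
$i$, the indicator of the shading jumps by $+1$ or $-1$ at each of these edges,
according to its direction. Hence $\nu_{ij}$ is, up to sign, the sum over the
lunes of the difference between the shadings along their two sides.

A lune containing no other root contains only loops at $i$ and $j$. Its two
sides then border the same face, and it contributes $0$. At most two lunes
contain another root, and each contributes at most $1$ in modulus. So
$|\nu_{ij}|\le2$.

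The sum in \eqref{nu} has at most six terms, each of modulus at most
$2\cdot\frac12$. Thus $|A(f_I,f_{I'})|\le3$.
\end{proof}

\section{Theorem 2: Linear bounds on the real and imaginary parts}

We first check the hypothesis of Lemma~\ref{skew}.

\begin{lem}\label{hyp}
For $u\in X_\pm\otimes\mathbb C$ we have
$|A(\overline{Tu},Tu)|\le6d_\pm\|u\|^2$.
\end{lem}

\begin{proof}
Take the upper sign, and first let $u$ be real. Let $v$ be a negative block.
For a circle $C$ adjacent to $v$, let $v_C$ be the positive block across $C$,
and let $L_C$ be the set of edges of $v_C$ on $C$.

On $v$, the linear form $g\mapsto B(g,u)$ is a sum over the faces $C$ of $v$ of
terms $\pm\sum_e\partial g(e)F_C(e)$. Here $e$ runs over the edges of the face,
and $F_C(e)$ is the value of $u$ across $C$ from $e$. The total variation of
$F_C$ around the face is at most $\sum_{e\in L_C}|\partial u(e)|$.

Decompose $F_C$ into its superlevel sets, which are unions of arcs. The number
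of these arcs, integrated over the level, is half the total variation. So on
$v$ the function $Tu$ is a linear combination of functions $f_I$, and the
moduli of the coefficients add up to at most
\[
m_v(u):=\frac12\sum_C\sum_{e\in L_C}|\partial u(e)| .
\]

The edges of $L_C$ all lie on one face, so each $2$-connected component of
their union is a cycle. These cycles have length at least two, so
$|L_C|\le2(n_{v_C}-1)$. For fixed $v$ the blocks $v_C$ are distinct, and hence
$\sum_C|L_C|\le2d_+$. By the Cauchy--Schwarz inequality,
\[
m_v(u)^2\le\frac{d_+}2\sum_C\sum_{e\in L_C}\partial u(e)^2 .
\]
Every edge lies on two circles. Summing over $v$ gives
$\sum_vm_v(u)^2\le2d_+\|u\|^2$.

Now let $u=u_1+iu_2$ with $u_1,u_2$ real. By the Planarity Lemma,
\[
|A(\overline{Tu},Tu)|=2|A(Tu_1,Tu_2)|\le6\sum_vm_v(u_1)m_v(u_2)
\le6d_+\|u\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $|\sigma|=d$, then $|\alpha|=1$ by Theorem 1 and we are done. So assume
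$d_+,d_-\ge1$. Then $d-|\sigma|=2\min(d_+,d_-)\ge2$. Put $t=-\alpha$ and take
$f$ from Lemma~\ref{pencil}.
\smallskip

a) Suppose $\Re t=r\cos\theta>13$. By \eqref{id2} and Lemmas \ref{skew}
and~\ref{hyp},
\[
(r-8d_\pm)\|f_\pm\|^2+(r\cos\theta-10)\|f_\mp\|^2\le0 .
\]
Since $f\ne0$, this forces $r\le8d_\pm$ for both signs. That is,
$|\alpha|\le4(d-|\sigma|)$. So in all cases
\[
-\Re\alpha\le\max\bigl(13,\,4(d-|\sigma|)\bigr)\le1+6(d-|\sigma|).
\]

b) For the imaginary part we may assume $r\ge13$. Add the two identities
\eqref{id2}, apply the same lemmas, and use $d_\pm\le d-1$:
\[
r(1+\cos\theta)\le(8d+2)\,|\sin\theta| .
\]
Since $\sin^2\theta\le2(1+\cos\theta)$, we get
$|\Im\alpha|=r|\sin\theta|\le16d+4\le18d$.
\end{proof}

\section{Theorems 3 and 4: Knots with large zeros}

Call a Seifert circle \emph{free} if it bounds a disc containing no crossing. A
\emph{piece} is an alternating diagram with a free circle and two marked points
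on it, away from the crossings. Its \emph{sign} is the sign of the crossings on
that circle.

For a piece, let $a(f)$ be the difference of the values of $f$ at the two marked
points, read on the side away from the free disc. When $M=M(s)$ is invertible,
put
\[
\omega=s\,a^TM^{-1}a .
\]
Taking the mirror image replaces $M$ by $M^T$. Turning the diagram over replaces
$B$ by $-B$, which amounts to changing the sign of $X_-$. Neither operation
changes $\omega$.

Let $D_0$ be an alternating diagram with a free circle $C_0$, and take $m$
disjoint chords of the free disc. Let $D_1,\dots,D_m$ be pieces of one sign,
opposite to that of the crossings on $C_0$ if there are any. Regard $D_i$ minus
its free disc as a rectangle. Two opposite sides are small neighborhoods of the
marked points, and the other two carry all the crossings of its free circle.
Place this rectangle along the $i$-th chord, with the latter two sides on $C_0$,
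turning it over if the orientations require it.

This is a Murasugi sum. The result alternates, because the sign of a crossing
is still determined by the parity of its index. The blocks of the $D_i$ that
meet $C_0$ are joined at cut vertices. So the new space $X$ is the direct sum of
the old ones, and $d_+$ and $d_-$ are additive.

Let $b_i(f)$ be the difference of the values of $f$ in the regions of $D_0$ at
the ends of the $i$-th chord. By \eqref{B}, the only new entries of $M$ are
$\pm b_ia_i^T$ and $\mp a_ib_i^T$. Taking the Schur complement of
$M_1\oplus\dots\oplus M_m$ replaces $M_0$ by
\begin{equation}\label{schur}
M_0+s^{-1}\sum_i\omega_i\,b_ib_i^T .
\end{equation}
We use three special cases.
\smallskip

\noindent\emph{Series.} Let $D_0$ be a circle without crossings. Take parallel
chords, and two marked points separated by all of them. The result is a piece
with $\omega=\omega_1+\dots+\omega_m$.
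\smallskip

\noindent\emph{Closing.} Let $D_0$ be a piece, and take the single chord joining
its marked points. By \eqref{schur},
\begin{equation}\label{close}
\det M=\det M_0\,\det M_1\,(1+\omega_0\omega_1/t).
\end{equation}

\noindent\emph{Wrapping.} Let $D_0$ be the standard diagram of the torus knot
$T(2,2m+3)$, or of its mirror image. Both its Seifert circles are free. Its
only nontrivial block is a directed cycle, whose vertices we number by
$\mathbb Z/(2m+3)$. In one free disc take the chords joining $i$ and $-i$, for
$1\le i\le m$, and insert $m$ copies of a given piece. On the other circle mark
points in the regions $0$ and $m+1$. The result is a piece of the opposite sign.
For $m=0$ it is a trefoil.

\begin{lem}\label{wrap}
Let $\omega'$ belong to the wrapping of $m$ copies of a piece with value
$\omega$. Let $t\to\infty$, with $\kappa=\omega/t$ in a fixed compact subset of
$\mathbb C\setminus\{-1\}$. Then $\omega'$ is defined and, uniformly in $m$,
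\[
\omega'=1+O(1/t)+\frac{m\kappa}{1+\kappa}\bigl(1+O(1/t)\bigr).
\]
In particular a trefoil has $\omega=1+O(1/t)$.
\end{lem}

\begin{proof}
Let $(Pf)(j)=f(j-1)$. For $D_0$ we have $Z=1-P$ and $B=0$, so
\[
M_0=(1-P)(s-s^{-1}P^{-1}),\qquad
sM_0^{-1}=\sum_{l\ge0}t^{-l}P^{-l}Z^{-1}.
\]
Take $a=\delta_0-\delta_{m+1}$ and $b_i=\delta_{-i}-\delta_i$. Then
$Z^{-1}a=\one_{[0,m]}$ and $Z^{-1}b_i=\one_{[-i,i-1]}$. Hence
\[
a^TZ^{-1}a=1,\quad a^TZ^{-1}b_i=1,\quad b_i^TZ^{-1}a=-1,\quad
b_j^TZ^{-1}b_i=\delta_{ij}.
\]
If $P^{-l}$ is inserted before $Z^{-1}$, all these numbers lie in $\{0,\pm1\}$,
and the last one vanishes for $|i-j|>l$. So the matrix
$(b_j^TP^{-l}Z^{-1}b_i)$ has norm at most $2l+1$.

It follows that $\Omega=(s\,b_j^TM_0^{-1}b_i)$ is the identity plus $O(1/t)$ in
operator norm. Also
\[
u_i:=s\,a^TM_0^{-1}b_i=1+O(1/t),\qquad v_i:=s\,b_i^TM_0^{-1}a=-1+O(1/t).
\]
Inverting \eqref{schur} gives
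\[
\omega'=s\,a^TM_0^{-1}a-\kappa\,u^T(1+\kappa\Omega)^{-1}v ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Equality in Theorem 1]
A Hopf diagram, with marked points separating its two crossings, is a piece
with $M=(y)$ and $\omega=t/(t+1)$. Close a series of $d_+$ positive Hopf pieces
with a series of $d_-$ negative ones. This is a plumbing of Hopf bands of the
kind considered in \cite[Section 6]{HM}. By \eqref{close} it has a zero with
$(t+1)^2/t=-d_+d_-$, that is, $\alpha+\alpha^{-1}-2=d_+d_-$. By \eqref{dsigma},
these links and their mirror images realize all the required pairs
$(d,\sigma)$.
\end{proof}

From now on we start from trefoils. Then \emph{every diagram we build is a
knot}. To see this, take $\alpha=1$, so that $y=0$ and $M$ is skew. For a knot,
$M$ is invertible by Lemma~\ref{pencil}, and $\omega=0$ by skewness. By
\eqref{schur}, invertibility is inherited at each step. So $\Delta(1)\neq0$,
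which excludes links with several components. These knots are Murasugi sums of
torus knots, and so they are fibered \cite{St}.

In each family below we put $t=N^\mu\tau$ for a suitable $\mu>0$ and let
$N\to\infty$. The factor $1+\omega_0\omega_1/t$ of \eqref{close} converges,
uniformly near the indicated value $\tau_0$, to a nonzero rational function
vanishing at $\tau_0$. By Hurwitz's theorem and Lemma~\ref{pencil}, the knot has
a zero $\alpha=-N^\mu(\tau_0+o(1))$.

\begin{proof}[Proof of Theorem 3]
a) Close a series of $N$ positive trefoils with a series of $N$ negative ones.
Then $g=2N$. With $t=N^2\tau$ the limit is $1+1/\tau$, and $\tau_0=-1$.
\smallskip

b) Close a wrapping of $N$ negative trefoils with a series of $N$ negative
trefoils. Then $g=3N+1$. With $t=N\tau$ we have $\omega_0\to1+1/\tau$ and
$\omega_1/N\to1$. The limit is $1+\tau^{-1}+\tau^{-2}$, and
$\tau_0=e^{-2\pi i/3}$.
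\smallskip

c) Put $t=N\tau$. Let $D_0$ be the wrapping of $55N$ negative trefoils. It is a
positive piece with $\omega_0\to1+55/\tau$.

Next take a series of $3N$ positive trefoils, and wrap one copy of it ($m=1$).
Here $\kappa\to3/\tau$, so we get a negative piece with
$\omega\to(\tau+6)/(\tau+3)$. Let $D_1$ be a series of $N$ such pieces, and
close $D_0$ with $D_1$. The limit is
\[
1+\frac{(\tau+55)(\tau+6)}{\tau^2(\tau+3)}
=\frac{(\tau+5)(\tau^2-\tau+66)}{\tau^2(\tau+3)} .
\]
It vanishes at $\tau_0=(1+i\sqrt{263})/2$. Thus $\Re\alpha\sim-N/2$. Counting
the summands gives
\[
d_-=110N+4N=114N,\qquad d_+=6N^2+110N+2\ge d_- .
\]
So $2g-|\sigma|=228N$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Write $n=2k+1$ and put $t=N^{2k/n}\tau$. Let $P_0$ be a trefoil, and let
$P_{j+1}$ be the wrapping of $N$ copies of $P_j$. We claim that
\[
\omega(P_j)=(1+o(1))\,N^{j/n}\tau^{-j}\qquad(0\le j\le k).
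\]
This holds for $j=0$. If it holds for some $j<k$, then
$\kappa=\omega(P_j)/t\to0$ and $N\kappa\to\infty$. Lemma~\ref{wrap} gives
$\omega(P_{j+1})\sim N\kappa$, which is the claim for $j+1$.

Close $P_k$ with its mirror image. The limit is $1+\tau^{-n}$, and we take
$\tau_0=e^{\pi i/n}$. The genera satisfy $g(P_0)=1$ and
$g(P_{j+1})=Ng(P_j)+N+1$. So the closed knot has $g\sim4N^k$, and
$N^{2k/n}\sim(g/4)^{2/n}$.
\end{proof}

\section{Open questions}

\noindent 1) Is $\Re\alpha\ge-1-C(d^2-\sigma^2)^{1/3}$ for an absolute constant
$C$? The knots of Theorem 3(c), and those of Theorem 4 with $n=3$, both have
$-\Re\alpha$ of this order. A positive answer would show that the exponent $2/3$
is the right one in terms of the genus.
\medskip

\noindent 2) Is the exponent $2/n$ in Theorem 4 optimal for zeros with
$|\arg(-\alpha)|$ close to $\pi/n$?
\medskip

\noindent 3) For knots of genus $g$, the largest real part of a zero is at most
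$g^2+2$, and along a sequence of genera it is at least $(\frac14+o(1))g^2$. What
is the right constant?

\end{document}
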